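# Ballistic large deviations for box-ball systems via unrestricted rigged configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballistic macroscopic fluctuation theory predicts a large deviation principle for the Euler-scale fields of an integrable system. The rate function should be an entropy of the incoming data on solutions of generalized hydrodynamics, and infinite elsewhere. We prove this prediction for the soliton densities and currents of the box-ball systems of type $A_{n-1}^{(1)}$, for all $n$, with arbitrary tensor products of Kirillov–Reshetikhin crystals as boxes and carriers. For a domain wall we find the joint rate function of all integrated soliton currents in closed form and show that it need not be convex. The proofs rest on the extension of the rigged configuration bijection to unrestricted paths due to Deka and Schilling.

## 1. Introduction

### 1.1 Summary of the main results

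Generalized hydrodynamics (GHD) [BCDF, CDY] describes the typical behavior of an integrable system on large scales. Ballistic macroscopic fluctuation theory (BMFT) [DPSY] is the conjectural description of its atypical behavior. It asserts that, in a space-time region of side $N$, a prescribed density field has probability about $e^{-N\mathcal I}$. Here $\mathcal I$ is infinite unless the field solves the equations of GHD, and otherwise it is the relative entropy of the incoming data.

In Theorem 4.3 we prove this assertion for box-ball systems of every rank. The theorem treats all of the infinitely many soliton species at once, uniformly in space and time. It allows arbitrary piecewise continuous fugacities and makes no low density assumption. To our knowledge no space-time large deviation principle was known even for the box-ball system with one color.

In Theorem 4.6 we solve the resulting variational problem for a domain wall. The rate function of the integrated currents is an explicit sum of relative entropies, one for each species. Example 4.7 shows that it can fail to be convex. In that case it cannot be recovered from the scaled cumulant generating function.

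Throughout, the carriers have finite capacity, and the observables are the soliton numbers. The numbers of balls of each color are not among these observables; see Section 9.

### 1.2 Background and motivation

The box-ball system was introduced by Takahashi and Satsuma [TS] and was later formulated in terms of crystals [FOY]. Rigged configurations linearize its dynamics [KOSTY, T]. Kuniba, Lyu and Okado [KLO] computed the typical soliton content of a random state from the fermionic formula, and Kuniba and Lyu [KL] proved static large deviation principles for the conserved Young diagrams.

Kuniba, Misguich and Pasquier developed GHD for one color [KMP1] and for higher rank [KMP2]. In [KMP3] they computed the cumulant generating function of the ball current at a fixed site, for one color in a stationary state. Croydon and Sasada [CS] proved the hydrodynamic limit for one color and finitely many soliton sizes. Olla, Sasada and Suda [OSS] obtained large deviations for a tagged soliton. More recently, Aggarwal and Nicoletti [AN] proved a hydrodynamic limit for the Toda lattice. The predictions for rare fluctuations of general integrable systems are made in [DM, DPSY].

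A large deviation upper bound requires control of every state, however atypical. The classical rigged configuration bijection [KSS] applies only to highest weight paths, and a window cut out of a state is usually not of this kind. Deka and Schilling [D, DS] extended the bijection to all paths by allowing negative riggings, and proved that it commutes with the crystal operators of [Sch]. We use this compatibility to show that soliton numbers are additive under concatenation, up to an error independent of the length. Additivity then gives both the entropy and the hydrodynamic constraint.

Several other ingredients have precedents. Lemma 5.2 is an identity of Sakamoto [Sa]. The counting formula and the use of the $Q$-system in Section 7 follow [KLO]. Coordinates in which GHD becomes free motion appear in [DSY, CS, HD], and they are applied to BMFT, at the physical level of rigor, in [PP].

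The paper is organized as follows. Section 2 defines the model and Section 3 the soliton field. Section 4 states the main theorems and deduces the first of them from four propositions. The propositions and the second theorem are proved in Sections 5–8.

## 2. Unrestricted paths and the box-ball system

### 2.1 Paths and energy

Fix $n\ge2$. Let $A$ be the Cartan matrix of $\mathfrak{sl}_n$ and let $\mathcal H=\{1,\dots,n-1\}\times\mathbb Z_{>0}$. An element $\alpha=(a,i)\in\mathcal H$ is a **species**, of color $a$ and length $i$. The letters $a$ and $i$ always refer to $\alpha$ in this way.

The Kirillov–Reshetikhin crystal $B^{a,i}$ consists of the semistandard tableaux of shape $(i^a)$ with entries at most $n$. Its highest weight element is denoted by $u_\alpha$. A **path** is any element $b=b_k\otimes\cdots\otimes b_1$ of a tensor product of such crystals. We follow the conventions of [D, Section 2.2], in which the rightmost factor of a highest weight path has highest weight. Components always refer to the operators $e_a,f_a$ with $1\le a<n$, and $\hat b$ is the highest weight element in the component of $b$.

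The combinatorial $R$-matrix is a crystal isomorphism that exchanges two adjacent factors. If $H$ is the local energy, the tail energy is
$$D(b)=\sum_{1\le r<s\le k}H_{s-1}R_{s-2}\cdots R_r(b),$$
where positions are counted from the right. It is constant on components. For $c\in B^{a,i}$ put
$$E(b;c)=D(b\otimes c)-D(b).$$
This is the sum of the local energies met when $c$ is moved through $b$ by $R$-matrices.

### 2.2 The box-ball system

Fix two nonempty tensor products of Kirillov–Reshetikhin crystals, $B$ for the boxes and $B'$ for the carriers. In the quadrant $\mathbb Z_{\ge0}^2$, label the edge from $(x-1,t)$ to $(x,t)$ by $b_{x,t}\in B$, and the edge from $(x,t)$ to $(x,t-1)$ by $c_{x,t}\in B'$. The initial state $(b_{x,0})$ and the incoming carriers $(c_{0,t})$ determine all labels through
$$R(b_{x,t-1}\otimes c_{x-1,t})=c_{x,t}\otimes b_{x,t}.\tag{2.1}$$

**Example 2.1.** The choice $B=B^{1,1}$, $B'=B^{1,l}$ gives the box-ball system with $n-1$ colors and carrier capacity $l$. Taking for $B$ the product of all $B^{a,1}$ gives the complete box-ball system of [KMP2].

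For $h\in\mathbb R^n$ define a probability measure on $B$ by
$$\mathbb P_{B,h}(b)=e^{\langle h,\mathrm{wt}\,b\rangle}/Z_B(h).$$
Fix $X,T>0$ and a piecewise continuous function $h:[-T,X]\to\mathbb R^n$ with one-sided limits. For each $N$ we choose the boundary labels independently, with
$$b_{x,0}\sim\mathbb P_{B,h(x/N)}\quad(1\le x\le NX),\qquad c_{0,t}\sim\mathbb P_{B',h(-t/N)}\quad(1\le t\le NT).$$

**Remark 2.2.** Since $R$ is a weight preserving bijection, (2.1) preserves the product measure when $h$ is constant. Hence the carriers leaving a reservoir of constant fugacity $h^L$ are independent with law $\mathbb P_{B',h^L}$. The case $h=h^L$ on $[-T,0)$ and $h=h^R$ on $(0,X]$ is therefore the domain wall problem. The case $h^L=h^R$ is the stationary state.

## 3. Unrestricted rigged configurations and the soliton field

### 3.1 The bijection

A rigged configuration is a finite multiset of **strings**. Each string has a species and an integer **rigging**. Let $m_\alpha$ be the number of strings of species $\alpha$. For a tensor product with $L_\alpha$ factors $B^{a,i}$, set
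$$Q_\alpha=\sum_j\min(i,j)\,m_{a,j},\qquad w_\alpha=\sum_j\min(i,j)\,L_{a,j},\qquad K_{(a,i),(a',j)}=A_{aa'}\min(i,j).$$
The **vacancy numbers** are $p=w-Km$. A string is **singular** if its rigging equals the vacancy number of its species. The cocharge $cc$ is $\frac12\langle m,Km\rangle$ plus the sum of all riggings.

We use the following known results. Parts (a)–(c) are in [D, Section 2.4] and [DS]. Part (d) is in [KSS], where the last statement is Lemma 8.5.

**Theorem 3.1.** *There is an injective map $\Phi$ from the paths in a given tensor product to rigged configurations whose riggings do not exceed their vacancy numbers. If $\Lambda$ is the highest weight of the tensor product, then $\mathrm{wt}\,b=\Lambda-\sum_\alpha i\,m_\alpha(\epsilon_a-\epsilon_{a+1})$. Moreover:*

*(a) $\Phi(b''\otimes b')$ is obtained from $\Phi(b')$ by a sequence of elementary steps that depends only on $b''$. Each stage is $\Phi(c\otimes b')$ for some path $c$. A step removes at most one string of each color and inserts at most one. Removed strings are singular before the step, inserted strings are singular after it, and all other strings are unchanged. The species involved depend only on the step and on which species have a singular string.*

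*(b) $D(b)=cc(\Phi(b))$.*

*(c) Suppose $f_ab\ne0$. Among the strings of color $a$ with smallest nonpositive rigging, choose a longest one, of length $k$ and rigging $r$. If there is none, put $k=r=0$. Then $\Phi(f_ab)$ is obtained by replacing this string by one of length $k+1$ and rigging $r-1$. Every other string keeps the difference between its vacancy number and its rigging.*

*(d) Highest weight paths correspond bijectively to the rigged configurations in which all vacancy numbers and all riggings are nonnegative. On these paths $\Phi\circ R=\Phi$.*

The steps in (a) are the inverses of the maps $\delta$, $\mathrm{ls}_{rc}$ and $\mathrm{lb}_{rc}$ of [D]. We write $m_\alpha(b)$, $Q_\alpha(b)$ and $p_\alpha(b)$ for the data of $\Phi(b)$. Following [KOSTY, KMP2], $m_\alpha(b)$ is the number of **solitons** of species $\alpha$ in $b$.

**Example 3.2.** Let $n=2$ and $b=2\otimes2\otimes1$. Then $\Phi(b)$ is one string of length $2$ and rigging $-1$. Its vacancy number is $3-4=-1$, and $cc=D(b)=1$.

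**Proposition 3.3.** *We have $\Phi\circ R=\Phi$ on all paths. For all paths $b,b',b''$,*
$$m_\alpha(b)=m_\alpha(\hat b)+O(i),\qquad m_\alpha(b''\otimes b')=m_\alpha(b')+m_\alpha(b'')+O(i),$$
*and the same holds for $p_\alpha$. The implied constants depend only on $n$.*

The proof is in Section 5.

### 3.2 The soliton field

From now on $w$ denotes the vector $(w_\alpha)$ of $B$, and $v$ denotes the corresponding vector of $B'$.

Let $P=(x,t)$ be a lattice point with $x\le NX$ and $t\le NT$. Walk from $(0,\lfloor NT\rfloor)$ to $P$ by steps down and to the right. Tensor the labels of the edges, placing later edges further to the left, to obtain a path $b_P$. By (2.1) and Proposition 3.3, $\Phi(b_P)$ does not depend on the walk. Denote its data by $m(P)$ and $p(P)$. Then
$$p(x,t)-p(0,0)=xw-tv-K\bigl(m(x,t)-m(0,0)\bigr).\tag{3.1}$$

**Definition 3.4.** The **soliton field** on $\Omega=[0,X]\times[0,T]$ is
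$$M^N(x,t)=\frac1N\Bigl(m(\lfloor Nx\rfloor,\lfloor Nt\rfloor)-m(0,0)\Bigr)\in\mathbb R^{\mathcal H}.$$

By Proposition 3.3, up to an error $O(i)$, the horizontal increments of $NM^N_\alpha$ count the solitons in an interval of boxes. The downward vertical increments count the solitons transported past a site. The dynamics enters our proofs only through the next proposition, which is also proved in Section 5.

**Proposition 3.5.** *There is a constant $C$, depending only on $n$, such that for all boundary labels and all lattice points $P,P'$,*
$$p_\alpha(P)\le p_\alpha(P')-Ci\quad\Longrightarrow\quad m_\alpha(P)\le m_\alpha(P')+Ci.$$

## 4. Large deviations

### 4.1 Hydrodynamic fields

Give $\mathbb R^{\mathcal H}$ the product topology and put $\|\mu\|=\sum_\alpha i|\mu_\alpha|$. On sets where $\|\mu\|$ is bounded, each $(K\mu)_\alpha$ is continuous, because its defining series converges uniformly. If $\|\mu\|<\infty$ and $\mu\neq0$, then
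$$\langle\mu,K\mu\rangle=\sum_{k\ge1}\langle\mu^{[k]},A\mu^{[k]}\rangle>0,\qquad\text{where }\ \mu^{[k]}_a=\sum_{j\ge k}\mu_{a,j}.\tag{4.1}$$

The set of admissible densities is
$$\mathcal A_B=\{\rho\ge0:\ \|\rho\|<\infty,\ \ w-K\rho\ge0\},$$
and $\mathcal A_{B'}$ is defined in the same way with $v$. Since $A^{-1}$ has positive entries and $w$ is bounded, the sums $\sum_j\min(i,j)\rho_{a,j}$ are bounded uniformly in $\alpha$ and $\rho\in\mathcal A_B$. Hence $\|\rho\|$ and $w-K\rho$ are bounded on $\mathcal A_B$, and $\mathcal A_B$ is compact and convex.

For $\mathbb R^{\mathcal H}$-valued functions on any set we use the metric
$$d(M,M')=\sum_\alpha2^{-a-i}\min\bigl(1,\sup|M_\alpha-M'_\alpha|\bigr).$$

**Definition 4.1.** A map $M:\Omega\to\mathbb R^{\mathcal H}$ with $M(0,0)=0$ is **admissible** if, whenever $x<x'$ and $t<t'$,
$$\frac{M(x',t)-M(x,t)}{x'-x}\in\mathcal A_B,\qquad\frac{M(x,t)-M(x,t')}{t'-t}\in\mathcal A_{B'}.$$
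Put $Y=xw-tv-KM$. The functions $M_\alpha$ and $Y_\alpha$ are Lipschitz, and almost everywhere we set
$$\rho=\partial_xM,\qquad j=-\partial_tM,\qquad\sigma=\partial_xY=w-K\rho,\qquad\tau=-\partial_tY=v-Kj.$$
An admissible $M$ is a **solution of GHD** if
$$j_\alpha\sigma_\alpha=\rho_\alpha\tau_\alpha\quad\text{almost everywhere, for all }\alpha.\tag{4.2}$$
Let $\mathcal S$ be the set of solutions.

Where $\sigma_\alpha>0$, put $v^{\rm eff}_\alpha=\tau_\alpha/\sigma_\alpha$. If this holds for all $\alpha$, the equations take their usual form [KMP1, KMP2]:
$$\partial_t\rho_\alpha+\partial_x(v^{\rm eff}_\alpha\rho_\alpha)=0,\qquad\sigma_\alpha v_\alpha^{\rm eff}+\sum_\beta K_{\alpha\beta}\rho_\beta v_\beta^{\rm eff}=v_\alpha.$$

The **boundary profile** $\partial M$ is the function on $[-T,X]$ equal to $M(0,-u)$ for $u\le0$ and to $M(u,0)$ for $u\ge0$. Let $\mathcal P$ be the set of functions $\pi$ on $[-T,X]$ with $\pi(0)=0$ whose difference quotients lie in $\mathcal A_{B'}$ on $[-T,0]$ and in $\mathcal A_B$ on $[0,X]$. By the Arzelà–Ascoli theorem, $\mathcal P$ and the set of admissible fields are compact.

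**Proposition 4.2.** *For admissible $M$ the following are equivalent.*

1. *$M\in\mathcal S$.*
2. *For each $\alpha$, every value of $(Y_\alpha,M_\alpha)$ on $\Omega$ is attained on the left or the bottom side of $\Omega$.*
3. *$(Y_\alpha(P)-Y_\alpha(P'))(M_\alpha(P)-M_\alpha(P'))\ge0$ for all $\alpha$ and all $P,P'\in\Omega$.*

*The set $\mathcal S$ is compact, and a solution is determined by its boundary profile.*

The proof is in Section 6.

### 4.2 The rate function

Let $\chi_{a,i}$ be the Schur polynomial of shape $(i^a)$, evaluated at $(e^{h_1},\dots,e^{h_n})$, for $0\le a\le n$ and $i\ge0$. These polynomials satisfy the $Q$-system [Ki]
$$\chi_{a,i}^2=\chi_{a,i-1}\chi_{a,i+1}+\chi_{a-1,i}\chi_{a+1,i}.$$
Therefore the numbers
$$\theta_\alpha(h)=\chi_{a-1,i}\,\chi_{a+1,i}\big/\chi_{a,i}^2$$
lie in $(0,1)$. For $r,s\ge0$ define
$$J(r,s;\theta)=r\log\frac{r}{(r+s)\theta}+s\log\frac{s}{(r+s)(1-\theta)}.$$
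This function is continuous, convex, nonnegative and homogeneous of degree one in $(r,s)$. It vanishes exactly when $r(1-\theta)=s\theta$. For $\rho\in\mathcal A_B$ put
$$I_{B,h}(\rho)=\sum_\alpha J\bigl(\rho_\alpha,(w-K\rho)_\alpha;\theta_\alpha(h)\bigr),$$
and similarly for $B'$. For $\pi\in\mathcal P$ put
$$\mathcal I_0(\pi)=\int_{-T}^0I_{B',h(u)}(\pi'(u))\,du+\int_0^XI_{B,h(u)}(\pi'(u))\,du.$$

**Theorem 4.3.** *The fields $M^N$ satisfy the large deviation principle in the metric $d$, with speed $N$ and good rate function*
$$\mathcal I(M)=\begin{cases}\mathcal I_0(\partial M)<\infty&\text{if }M\in\mathcal S,\\ \infty&\text{otherwise.}\end{cases}$$
*That is, $\mathcal I$ has compact sublevel sets, and for all open sets $U$ and closed sets $F$,*
$$\liminf_N\tfrac1N\log\mathbb P(M^N\in U)\ge-\inf_U\mathcal I,\qquad\limsup_N\tfrac1N\log\mathbb P(M^N\in F)\le-\inf_F\mathcal I.$$
*Moreover, $\partial:\mathcal S\to\mathcal P$ is a bijection.*

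**Remark 4.4.** Suppose the boundary law is reweighted by $e^{-NG(\partial M^N)}$, with $G$ bounded and continuous. By Varadhan's lemma [DZ, Section 4.3] the theorem still holds, with $\mathcal I$ replaced by $\mathcal I+G\circ\partial$ minus its minimum. Finite sums $G(\pi)=\sum_\alpha\int\beta_\alpha\,d\pi_\alpha$ with $\beta_\alpha\in C^1$ are continuous, and bounded on the profiles that occur. They give the local generalized Gibbs ensembles of [DPSY].

We say that random elements $\xi^N$ have **local rate** $r$ at $\xi$ if the lower and upper limits of $N^{-1}\log\mathbb P(d(\xi^N,\xi)<\varepsilon)$ both tend to $-r$ as $\varepsilon\downarrow0$. The following is proved in Section 7.

**Proposition 4.5.** *At every $\pi\in\mathcal P$, the profiles $\partial M^N$ have the finite local rate $\mathcal I_0(\pi)$.*

### 4.3 Proof of Theorem 4.3

*Step 1. For any sequence of boundary labels with $N\to\infty$, a subsequence of $M^N$ converges to an element of $\mathcal S$.*

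By Proposition 3.3 and Theorem 3.1(d), the increment of $m(P)$ along $\ell$ horizontal edges differs by $O(i)$, in the coordinate $\alpha$, from an element of $\ell\mathcal A_B$. The same holds for downward edges and $\mathcal A_{B'}$. So each $M^N_\alpha$ is uniformly Lipschitz up to an error $O(i/N)$. A subsequence therefore converges to an admissible $M$.

The weight formula in Theorem 3.1 shows that $\|M^N\|$ is bounded. Hence the left side of (3.1), rescaled, converges to $Y$. Proposition 3.5 now shows that $Y_\alpha(P)<Y_\alpha(P')$ implies $M_\alpha(P)\le M_\alpha(P')$. This is condition 3 of Proposition 4.2.

*Step 2. At each $M\in\mathcal S$, the fields $M^N$ have local rate $\mathcal I_0(\partial M)$.*

Let $\varepsilon>0$. There is $\delta>0$ such that, for large $N$,
$$d(\partial M^N,\partial M)<\delta\ \Longrightarrow\ d(M^N,M)<\varepsilon\ \Longrightarrow\ d(\partial M^N,\partial M)<\varepsilon.$$
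The second implication is trivial. If the first failed for every $\delta$, Step 1 would produce a second solution with profile $\partial M$, contrary to Proposition 4.2. Now apply Proposition 4.5.

*Step 3.* Step 2 gives the lower bound. It also shows that $\mathcal I$ is lower semicontinuous on the compact set $\mathcal S$, so the sublevel sets are compact.

Let $F$ be closed and $\eta>0$. By Step 2 we can cover $F\cap\mathcal S$ by finitely many open balls, each of probability at most $e^{-N(\inf_F\mathcal I-\eta)}$ for large $N$. By Step 1, for large $N$ every value of $M^N$ in $F$ lies in one of these balls. In particular there is no such value if $F\cap\mathcal S$ is empty. This proves the upper bound.

Finally, let $\pi\in\mathcal P$. Its local rate is finite, so there are boundary labels with $\partial M^N\to\pi$. Step 1 gives a solution with profile $\pi$. ∎

### 4.4 The domain wall

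The vector $M^N(P)$ is the rescaled net number of solitons of each species that cross the segment from the origin to $P$.

**Theorem 4.6.** *Let $h=h^L$ on $[-T,0)$ and $h=h^R$ on $(0,X]$, and fix $P=(x,t)\in\Omega$. Then $M^N(P)$ satisfies the large deviation principle in $\mathbb R^{\mathcal H}$ with speed $N$ and the following rate function $\mathcal R$. If $\|\mu\|<\infty$ and $y=xw-tv-K\mu$ satisfies $\mu_\alpha y_\alpha\ge0$ for all $\alpha$, then*
$$\mathcal R(\mu)=\sum_{\mu_\alpha+y_\alpha>0}J\bigl(\mu_\alpha,y_\alpha;\theta_\alpha(h^R)\bigr)+\sum_{\mu_\alpha+y_\alpha<0}J\bigl(-\mu_\alpha,-y_\alpha;\theta_\alpha(h^L)\bigr)<\infty.\tag{4.3}$$
*For all other $\mu$ we have $\mathcal R(\mu)=\infty$.*

The proof is in Section 8.

**Example 4.7.** Let $n=2$, $B=B^{1,1}$, $B'=B^{1,2}$ and $P=(1,2)$. Index species by their length, and let $\mu_i=0$ for $i\ge3$. Then
$$y_1=-1-2\mu_1-2\mu_2,\qquad y_i=-3-2\mu_1-4\mu_2\quad(i\ge2).$$
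At $(\mu_1,\mu_2)=(0,-\frac34)$ and at $(-\frac12,0)$ all products $\mu_iy_i$ vanish, so $\mathcal R$ is finite. At the midpoint we have $\mu_1=-\frac14$ and $y_1=\frac14$, so $\mathcal R=\infty$. Thus $\mathcal R$ is not convex for any choice of fugacities, including the stationary one.

## 5. Proof of Propositions 3.3 and 3.5

**Lemma 5.1.** *For every path, $0\le Q_\alpha(b)-Q_\alpha(\hat b)\le n^2i$.*

*Proof.* Apply $f_a$ as in Theorem 3.1(c), with chosen length $k$ and rigging $r$. This raises $Q_{a,i}$ by one if $i>k$ and changes no other $Q_\beta$.

The strings of color $a$ and length at most $k$ keep their riggings, which are at least $r$. The new string has rigging $r-1<0$. So the next application of $f_a$ chooses a string of length at least $k+1$. The chosen lengths thus increase strictly under repeated application of $f_a$. Hence any power of $f_a$ raises $Q_{a,i}$ by at most $i$.

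Every $b$ is obtained from $\hat b$ by applying $n(n-1)/2$ such powers, taken along a reduced word of the longest permutation [Li]. ∎

**Lemma 5.2.** *For every path, $E(b;u_\alpha)=Q_\alpha(b)$.*

*Proof.* By the weight formula, $\Phi(u_\alpha)$ is empty. So $\Phi(b\otimes u_\alpha)$ and $\Phi(b)$ are built from the empty configuration by the same steps. The extra factor raises the vacancy number of species $(a,k)$ by $\min(i,k)$.

By induction on the steps, the two constructions have the same singular species at each stage. They differ only by this same shift in the riggings. Therefore $cc(\Phi(b\otimes u_\alpha))-cc(\Phi(b))=Q_\alpha(b)$, and Theorem 3.1(b) finishes the proof. ∎

*Proof of Proposition 3.3.* The map $R$ commutes with the $f_a$. The rule in Theorem 3.1(c) does not depend on the order of the tensor factors. So $\Phi\circ R=\Phi$ extends from highest weight paths to all paths.

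Let $c\in B^{a,i}$. The highest weight element in the component of $b\otimes c$ has the form $\tilde b\otimes u_\alpha$, with $\tilde b$ in the component of $b$. Since $D$ is constant on components, Lemma 5.2 gives $E(b;c)=Q_\alpha(\tilde b)$. By Lemma 5.1,
$$|E(b;c)-Q_\alpha(b)|\le n^2i\qquad\text{for every }c\in B^{a,i}.\tag{5.1}$$

Now move $u_\alpha$ through $b'$, and let $c$ be the element that emerges. Then
$$Q_\alpha(b''\otimes b')=E(b';u_\alpha)+E(b'';c)=Q_\alpha(b')+Q_\alpha(b'')+O(i)$$
by (5.1). The statements for $m_\alpha$ and $p_\alpha$ follow from this and Lemma 5.1. Indeed,
$$m_{a,i}=2Q_{a,i}-Q_{a,i-1}-Q_{a,i+1},\qquad(Km)_{a,i}=\sum_{a'}A_{aa'}Q_{a',i},$$
and the vector $w$ of a tensor product is additive in the factors. ∎

*Proof of Proposition 3.5.* Continue the walk defining $b_P$ to the corner $(\lfloor NX\rfloor,0)$, and call the resulting path $b$. The rigged configuration $\Phi(b)$ depends neither on $P$ nor on the walk. Let $F(y)$ be the number of its strings of species $\alpha$ with rigging at most $y$. It suffices to prove that
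$$F\bigl(p_\alpha(P)-Ci\bigr)\le m_\alpha(P)\le F\bigl(p_\alpha(P)\bigr)+Ci.\tag{5.2}$$
Under the hypothesis of the proposition, (5.2) gives $m_\alpha(P)\le F(p_\alpha(P')-Ci)+Ci\le m_\alpha(P')+Ci$.

Put $y=p_\alpha(P)$ and consider the stages $\Phi(c\otimes b_P)$ that lead from $\Phi(b_P)$ to $\Phi(b)$. We have $m_\alpha(c)\ge0$ and $p_\alpha(\hat c)\ge0$. By Proposition 3.3 we can therefore choose $C$ so that, at every stage,
$$p_\alpha>y-Ci,\qquad m_\alpha\ge m_\alpha(P)-Ci+1.$$

A string of species $\alpha$ with rigging at most $y-Ci$ is then never singular, so no step inserts one. All such strings of $\Phi(b)$ are thus already present in $\Phi(b_P)$. This is the first inequality of (5.2).

For the second, take the last stage at which $p_\alpha\le y$. At that stage all strings of species $\alpha$ have rigging at most $y$. The next step, if there is one, removes at most one of them. The others are never singular again, so they survive in $\Phi(b)$. Hence $F(y)\ge m_\alpha(P)-Ci$. ∎

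## 6. Proof of Proposition 4.2

Fix $\alpha$ and put $Z=M_\alpha+Y_\alpha$. By admissibility, $M_\alpha$ and $Y_\alpha$ are nondecreasing along every walk that goes down and to the right.

*1 implies 2.* Let $P=(x,t)$. Let $\gamma_0$ and $\gamma_1$ be the two walks from $(0,t)$ to $(x,0)$ along the sides of $[0,x]\times[0,t]$, through the origin and through $P$ respectively. Along $\gamma_k$ we have $M_\alpha=F_k(Z)$, where $F_k$ is a nondecreasing $1$-Lipschitz function on $[Z(0,t),Z(x,0)]$.

Let $\varphi$ be smooth. Green's formula for Lipschitz functions gives
$$\int\varphi\,dF_0-\int\varphi\,dF_1=\oint\varphi(Z)\,dM_\alpha=\iint\varphi'(Z)\,(\rho_\alpha\tau_\alpha-j_\alpha\sigma_\alpha)\,dx\,dt=0.$$
The functions $F_0$ and $F_1$ agree at the left endpoint, so $F_0=F_1$. Hence the value of $(Y_\alpha,M_\alpha)$ at $P$ is attained on $\gamma_0$.

*2 implies 3.* The left and bottom sides together form one walk that goes down and to the right.

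*3 implies 1.* Condition 3 gives $|M_\alpha(P)-M_\alpha(P')|\le|Z(P)-Z(P')|$. At a point where both functions are differentiable, every direction annihilated by $dZ$ is therefore annihilated by $dM_\alpha$. The two gradients are linearly dependent, which is (4.2).

Condition 3 is closed, so $\mathcal S$ is compact. Let $M$ and $\tilde M$ be solutions with the same boundary profile, and put $\mu=M(P)-\tilde M(P)$. By condition 2, the points $(Y_\alpha,M_\alpha)(P)$ and $(\tilde Y_\alpha,\tilde M_\alpha)(P)$ lie on the same monotone curve. Since $Y(P)-\tilde Y(P)=-K\mu$, this gives $\mu_\alpha(K\mu)_\alpha\le0$ for all $\alpha$. By (4.1), $\mu=0$. ∎

## 7. Proof of Proposition 4.5

In Lemmas 7.1 and 7.2 the vector $h\in\mathbb R^n$ is fixed. Let $h^+$ be its decreasing rearrangement and let $\Lambda_B$ be the highest weight of $B$. Put
$$\gamma_a=h^+_a-h^+_{a+1},\qquad\psi=\log Z_B(h)-\langle h^+,\Lambda_B\rangle,$$
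$$S(r,s)=(r+s)\log(r+s)-r\log r-s\log s.$$
Then $S\ge0$ and $J(r,s;\theta)=-r\log\theta-s\log(1-\theta)-S(r,s)$.

**Lemma 7.1.** *For $\rho\in\mathcal A_B$ and $\sigma=w-K\rho$,*
$$I_{B,h}(\rho)=\psi+\sum_\alpha i\gamma_a\rho_\alpha-\sum_\alpha S(\rho_\alpha,\sigma_\alpha).\tag{7.1}$$
*The function $I_{B,h}$ is bounded and lower semicontinuous on $\mathcal A_B$, and it is continuous for the norm $\|\cdot\|$. It is Lipschitz in $h$, uniformly in $\rho$.*

*Proof.* Put $g_{a,i}=\log\chi_{a,i}-i(h_1^++\dots+h_a^+)$. It vanishes for $i=0$, for $a=0$ and for $a=n$. The dimension formula gives $0\le g_{a,i}=O(\log(i+1))$.

Let $\kappa_\alpha=-\log(1-\theta_\alpha)>0$. The $Q$-system gives
$$\kappa_{a,i}=2g_{a,i}-g_{a,i-1}-g_{a,i+1},\qquad-\log\theta_{a,i}=i\gamma_a+\sum_{a'}A_{aa'}g_{a',i}.$$
So the increments of $g_{a,i}$ in $i$ decrease, and by the growth bound they tend to $0$. Telescoping gives $\sum_j\min(i,j)\kappa_{a,j}=g_{a,i}$. Hence
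$$\langle w,\kappa\rangle=\sum_\alpha L_\alpha g_\alpha=\psi,\qquad-\log\theta_\alpha=i\gamma_a+(K\kappa)_\alpha.$$
It follows that
$$\sum_\alpha(-\rho_\alpha\log\theta_\alpha+\sigma_\alpha\kappa_\alpha)=\psi+\sum_\alpha i\gamma_a\rho_\alpha,$$
with all series absolutely convergent. This is (7.1).

For $i\ge2$, the inequality $J(r,s;i^{-2})\ge0$ gives $S(r,s)\le2r\log i+2s\,i^{-2}$. Since $\|\rho\|$ and $\sigma$ are bounded, the last series in (7.1) converges uniformly on $\mathcal A_B$. Its sum is therefore continuous. The remaining assertions can be read off from (7.1). ∎

**Lemma 7.2.** *Let $b$ consist of $\ell$ independent factors of law $\mathbb P_{B,h}$. As $\ell\to\infty$, the vector $m(b)/\ell$ has local rate $I_{B,h}(\rho)$ at each $\rho\in\mathcal A_B$.*

*Proof.* By Proposition 3.3 we may replace $m(b)$ by $m(\hat b)$. By Theorem 3.1(d), the possible values of $m(\hat b)$ are the integer points $m$ of $\ell\mathcal A_B$, and
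$$\mathbb P(m(\hat b)=m)=\frac{s_\lambda(e^{h})}{Z_B(h)^\ell}\prod_\alpha\binom{p_\alpha+m_\alpha}{m_\alpha}.$$
Here $p=\ell w-Km$, the weight $\lambda$ is that of $\hat b$, and $s_\lambda$ is the Schur polynomial.

The ratio $s_\lambda(e^h)/e^{\langle h^+,\lambda\rangle}$ lies between $1$ and a polynomial in $\ell$. Moreover,
$$\langle h^+,\lambda\rangle=\ell\langle h^+,\Lambda_B\rangle-\sum_\alpha i\gamma_am_\alpha.$$
The logarithm of each binomial coefficient is $S(m_\alpha,p_\alpha)+O(\log\ell)$, with no error if $m_\alpha=0$. Since $\|m\|=O(\ell)$, only $O(\sqrt\ell)$ of the $m_\alpha$ are nonzero. By (7.1),
$$\mathbb P(m(\hat b)=m)=\exp\bigl(-\ell I_{B,h}(m/\ell)+O(\sqrt\ell\log\ell)\bigr),\tag{7.2}$$
uniformly in $m$. Each $m$ encodes $n-1$ partitions of size $O(\ell)$, so there are $e^{O(\sqrt\ell)}$ possible values. The upper estimate follows from (7.2) and lower semicontinuity.

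For the lower estimate it suffices to approximate $\rho$, in the norm $\|\cdot\|$, by points $m/\ell\in\mathcal A_B$ with $m$ integral. Let $\rho^*$ be supported on the species of length one, with
$$\sum_{a'}A_{aa'}\rho^*_{a',1}=w_{a,1}-c.$$
For small $c>0$ we have $\rho^*\ge0$, because $A^{-1}$ has positive entries. Also $w-K\rho^*\ge c$ in every coordinate.

Take $(1-\delta)\rho+\delta\rho^*$ and delete its coordinates of length greater than $k$. For large $k$ the resulting vector $\tilde\rho$ satisfies $w-K\tilde\rho\ge c\delta/2$. Since $\tilde\rho$ has finite support, $\lfloor\ell\tilde\rho\rfloor/\ell\in\mathcal A_B$ for large $\ell$. Letting $\ell\to\infty$, then $k\to\infty$, then $\delta\to0$ gives the approximation. ∎

*Proof of Proposition 4.5.* Changing the function $h$ by at most $\delta$ changes all probabilities by a factor $e^{O(\delta N)}$. By Lemma 7.1 it changes $\mathcal I_0$ by $O(\delta)$. The values of $h$ at finitely many points affect probabilities only by a bounded factor. So we may assume that $h$ is a step function.

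Let $-T=u_0<\dots<u_k=X$ be a subdivision that contains $0$ and the jumps of $h$. By Proposition 3.3, the increments of $\partial M^N$ over its intervals agree, up to $O(i/N)$, with the rescaled soliton numbers of independent blocks. By Lemma 7.2, their joint local rate at the increments of $\pi$ is
$$\Sigma=\sum_{r=1}^k(u_r-u_{r-1})\,I_r\Bigl(\frac{\pi(u_r)-\pi(u_{r-1})}{u_r-u_{r-1}}\Bigr),$$
where $I_r$ is the function $I_{B,h}$ or $I_{B',h}$ that belongs to the $r$-th interval.

Jensen's inequality gives $\Sigma\le\mathcal I_0(\pi)$. As the mesh tends to zero, the difference quotients converge to $\pi'$ almost everywhere. Lower semicontinuity and Fatou's lemma then give $\Sigma\to\mathcal I_0(\pi)$.

If $\partial M^N$ is close to $\pi$, its increments over any fixed subdivision are close to those of $\pi$. This gives the upper estimate. Conversely, each coordinate of $\partial M^N$ is uniformly Lipschitz up to $O(i/N)$. So, given $\varepsilon$, close enough agreement of the increments over a fine enough subdivision forces $d(\partial M^N,\pi)<\varepsilon$ for large $N$. This gives the lower estimate. Finiteness follows from Lemma 7.1. ∎

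## 8. Proof of Theorem 4.6

We first show that the boundary curves of the different species can be prescribed independently.

**Lemma 8.1.** *Let $\mu$ have finite support, let $c\ge0$ and put $y=cw-K\mu$. If $\mu_\alpha y_\alpha\ge0$ for all $\alpha$, then $\mu\ge0$ and $y\ge0$. The same holds with $v$ in place of $w$.*

*Proof.* With the convention $y_{a,0}=0$, define
$$\mathcal L(y,\mu)_{a,i}=2y_{a,i}-y_{a,i-1}-y_{a,i+1}+\sum_{a'}A_{aa'}\mu_{a',i}.$$
Then $\mathcal L(y,\mu)_\alpha=cL_\alpha\ge0$. In $\mathcal L(y,\mu)_\alpha$, all variables other than $y_\alpha$ and $\mu_\alpha$ have nonpositive coefficients.

Let $y^-=\max(-y,0)$ and $\mu^-=\max(-\mu,0)$. We claim that $\mathcal L(y^-,\mu^-)\le0$. If $y_\alpha,\mu_\alpha\ge0$, this holds at $\alpha$ because $y^-_\alpha=\mu^-_\alpha=0$. If $y_\alpha,\mu_\alpha\le0$, then the inequalities $y^-\ge-y$ and $\mu^-\ge-\mu$ are equalities at $\alpha$. Hence $\mathcal L(y^-,\mu^-)_\alpha\le-\mathcal L(y,\mu)_\alpha\le0$.

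Multiply the inequality at $(a,k)$ by $a(n-a)\min(i,k)$ and sum over $a$ and $k$. The sequence $y^-_{a,k}$ is eventually constant in $k$, and $\sum_aa(n-a)A_{aa'}=2$. We obtain
$$\sum_aa(n-a)\,y^-_{a,i}+2\sum_{a,k}\min(i,k)\,\mu^-_{a,k}\le0$$
for every $i$. Thus $y^-=\mu^-=0$. ∎

**Lemma 8.2.** *For each $\alpha$, let $\Gamma_\alpha$ be a monotone polygonal line through the origin of the $(y,\mu)$-plane, whose two unbounded pieces have finite positive slope. Then there is $M\in\mathcal S$ such that $(Y_\alpha,M_\alpha)$ takes values in $\Gamma_\alpha$ for all $\alpha$.*

*Proof.* The line $\Gamma_\alpha$ is the set of $(y,\mu)$ such that $y$ is a subgradient at $\mu$ of a convex function $\phi_\alpha:\mathbb R\to\mathbb R$. We may normalize so that $\phi_\alpha\ge\phi_\alpha(0)=0$.

Put $z(u)=uw$ for $u\ge0$ and $z(u)=uv$ for $u\le0$. Let $\pi^k(u)$ be the minimizer of
$$\tfrac12\langle\mu,K\mu\rangle-\langle z(u),\mu\rangle+\sum_\alpha\phi_\alpha(\mu_\alpha)$$
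among the vectors supported on lengths at most $k$. It exists and is unique by (4.1). We have $\pi^k(0)=0$, and
$$\bigl((z(u)-K\pi^k(u))_\alpha,\ \pi^k_\alpha(u)\bigr)\in\Gamma_\alpha\qquad(i\le k).\tag{8.1}$$

Let $u<u'$ lie on the same side of $0$. By (8.1), the vector $\mu=\pi^k(u')-\pi^k(u)$ satisfies the hypothesis of Lemma 8.1 with $c=u'-u$. Hence $\pi^k\in\mathcal P$.

By compactness a subsequence converges to some $\pi\in\mathcal P$, which satisfies (8.1) for all $\alpha$. Let $M$ be the solution with profile $\pi$, given by Theorem 4.3. Condition 2 of Proposition 4.2 finishes the proof. ∎

*Proof of Theorem 4.6.* By the contraction principle [DZ, Theorem 4.2.1], $M^N(P)$ satisfies the large deviation principle with rate
$$\inf\{\mathcal I(M):M(P)=\mu\}.$$
We must identify this infimum with $\mathcal R(\mu)$.

Let $M\in\mathcal S$ with $M(P)=\mu$. Then $\|\mu\|<\infty$ and $Y(P)=y$. Condition 3 of Proposition 4.2, applied to $P$ and the origin, gives $\mu_\alpha y_\alpha\ge0$.

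Suppose $\mu_\alpha+y_\alpha>0$. By condition 2, the value $(y_\alpha,\mu_\alpha)$ is attained at a point $(u,0)$ with $u>0$. Since $J$ is convex and homogeneous,
$$\int_0^uJ\bigl(\rho_\alpha,\sigma_\alpha;\theta_\alpha(h^R)\bigr)\,dx\ \ge\ J\bigl(\mu_\alpha,y_\alpha;\theta_\alpha(h^R)\bigr),$$
where the integral is taken along the bottom side. If $\mu_\alpha+y_\alpha<0$, the same argument applies on the left side. Summing over $\alpha$ and using $J\ge0$ shows that $\mathcal I(M)$ is at least the sum in (4.3).

Conversely, let $\|\mu\|<\infty$ and $\mu_\alpha y_\alpha\ge0$ for all $\alpha$. Let $\Gamma_\alpha$ consist of the segment from the origin to $(y_\alpha,\mu_\alpha)$ together with two rays:

- from the upper end of the segment, a ray of slope $\theta_\alpha(h^R)/(1-\theta_\alpha(h^R))$;
- from the lower end of the segment, a ray of slope $\theta_\alpha(h^L)/(1-\theta_\alpha(h^L))$.

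Let $M$ be given by Lemma 8.2. Both $(Y_\alpha,M_\alpha)(P)$ and $(y_\alpha,\mu_\alpha)$ lie on $\Gamma_\alpha$. So $\nu=M(P)-\mu$ satisfies $\nu_\alpha(K\nu)_\alpha\le0$ for all $\alpha$, and (4.1) gives $M(P)=\mu$.

Along the boundary, $(Y_\alpha,M_\alpha)$ moves monotonically on $\Gamma_\alpha$. It lies in the first quadrant on the bottom side and in the third quadrant on the left side. The $\alpha$-th term of the integrand of $\mathcal I_0$ therefore vanishes almost everywhere while this point is on one of the rays. By homogeneity, the segment contributes at most the $\alpha$-th term of (4.3).

Hence $\mathcal I(M)$ is at most the sum in (4.3). Together with the first part this gives equality, and the sum is finite because $\mathcal I(M)$ is. ∎

## 9. Conclusion

We have proved the prediction of BMFT for the soliton fields of the type $A$ box-ball systems with finite carriers. Three extensions are not treated here.

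The first concerns the numbers of balls of each color. These involve $\sum_ii\,m_{a,i}$, which is not continuous in the topology we use, because a few very long strings can carry a macroscopic number of balls. The second is a carrier of infinite capacity, for which $\mathcal A_{B'}$ must be replaced by a set that is unbounded in the norm $\|\cdot\|$. The third is the case of other affine types, which would require an analogue of Theorem 3.1.
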